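\documentclass[a4paper, reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\DeclareMathOperator{\Ext}{Ext}
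\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Rind}{\mathbf{R}ind}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\md}{\mathsf{mod}}

\begin{document}
\title{A gluing approach to tilting bundles on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a regularity condition on tilting bundles and show that regular tilting bundles ascend from an ample divisor to the ambient variety. We deduce that the projective cone over a flag variety has a tilting bundle, for every polarisation and in every characteristic. The same holds for all sufficiently ample cones over any variety with a tilting bundle, and in both cases for all iterated cones. When the base is smooth, the singularity category of the affine cone is therefore that of a finite dimensional algebra. We give examples showing that the ampleness hypothesis is needed.
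\end{abstract}

\maketitle

\section{Introduction}

Since Beilinson's work on projective space \cite{Be}, tilting bundles (see Definition~\ref{def:tilting}) have been the main link between projective varieties and finite dimensional algebras. On a singular variety a tilting bundle also identifies the singularity category with that of an algebra, but examples are much harder to find. Tilting objects, or decompositions into derived categories of algebras, were found for chains of rational curves in \cite{Bu}, for some quadric cones and weighted projective spaces in \cite{Ka1,Ka2,KPS}, and for toric surfaces with trivial Brauer group in \cite{KKS}. The singularity categories of cyclic quotient surface singularities were realised by finite dimensional algebras in \cite{KK}. In higher dimension the basic test case is the following.

\begin{definition}\label{def:cone}
Let $Y$ be a projective variety and $L$ an ample line bundle such that
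\[R(Y,L):=\bigoplus_{j\ge0}H^0(Y,L^j)\]
is generated in degree one. The \emph{cone} over $(Y,L)$ is $C(Y,L):=\Proj R(Y,L)[t]$, where $\deg t=1$. It is polarised by $\O(1)$. An \emph{iterated cone} over $(Y,L)$ is obtained by repeating this construction finitely many times, using at each step any positive power of the current polarisation.
\end{definition}

The problem is to decide which cones have a tilting bundle. The closest earlier work is the recent paper of Kalck and Pavic \cite{KP}. They decompose the derived categories of \emph{anticanonical} cones over a class of Fano varieties which they call very strong, and an appendix written with Kawamata gives tilting objects on the cones $\P(1^d,m)$ over projective spaces. In this paper we settle the problem for all polarisations of all flag varieties, and for all large polarisations of all varieties with a tilting bundle. The base need not be Fano, and the cone need not be $\mathbb{Q}$-Gorenstein or have isolated singularities.

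\begin{theorem}[Theorems \ref{thm:large}, \ref{thm:sing} and \ref{thm:flag}]\label{thm:intro}
Let $Y$ be a projective variety over an algebraically closed field and $L$ an ample line bundle. Assume that either
\begin{itemize}
\item $Y=G/P$ is a flag variety, or
\item $Y$ has a tilting bundle and $L$ is sufficiently ample.
\end{itemize}
Then $R(Y,L)$ is generated in degree one, and there is a tilting bundle $T$ on $Y$ such that $\O_X\oplus E$ is a tilting bundle on $X=C(Y,L)$, where
\[E^\vee=\ker\bigl(H^0(Y,T^\vee\otimes L)\otimes\O_X\longrightarrow T^\vee\otimes L\bigr).\]
Every iterated cone over $(Y,L)$ also has a tilting bundle. If $Y$ is smooth, there is a triangle equivalence of singularity categories
\[\Dsg(R(Y,L))\simeq\Dsg(\End_XE).\]
\end{theorem}

For instance, let $Y=\P^1\times\P^1$ and $L=\O(a,b)$ with $a,b\ge1$. We may take $T=\O\oplus\O(1,0)\oplus\O(0,1)\oplus\O(1,1)$, and then $E$ is a sum of four bundles of ranks
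\[(a+1)(b+1),\quad a(b+1),\quad (a+1)b,\quad ab.\]
For $a=b=1$ the cone is the nodal quadric threefold, while for $a\ne b$ it is not $\mathbb{Q}$-Gorenstein. We do not obtain a criterion for small polarisations of an arbitrary base. Some condition is needed there, because the anticanonical cone over a cubic surface has no tilting bundle (Example~\ref{ex:cubic}).

Our construction resembles the method of Lerner and Oppermann \cite{LO}. They assemble a tilting object on a Geigle-Lenzing order from tilting objects on its centre and on the weighted divisors, adding one divisor at a time, and they use Serre vanishing to remove the extensions between the pieces. We likewise glue along the divisor at infinity $Y\subset X$, whose affine complement contributes the single piece $\O_X$. The new difficulty is that the normal bundle is ample. The piece $T$ then acquires self-extensions on $X$, which no twist can remove. Under a condition on $T$ that we call regularity, they all disappear after one universal extension by $\O_X$. Universal extensions were used to build tilting bundles by Hille and Perling \cite{HP}, and $E$ is a bundle of the kind studied by Lazarsfeld and Mukai, see \cite{La}.

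In Section~\ref{sec:setup} we define regular tilting bundles. In Section~\ref{sec:one} we glue along one divisor. In Section~\ref{sec:general} we show that the result is again regular, so that the construction can be repeated. Singularity categories are treated in Section~\ref{sec:sing}. In Section~\ref{sec:flag} we construct, on each flag variety, a tilting bundle which is regular for all polarisations. Section~\ref{sec:examples} contains examples and non-examples.

\section{Setup and Notation}\label{sec:setup}

We work over an algebraically closed field $k$ of arbitrary characteristic. Varieties are integral. A sheaf is \emph{acyclic} if it has no cohomology in positive degrees. We write $\add T$ for the summands of finite direct sums of copies of $T$, and $\thick T$ for the thick subcategory generated by $T$. In this section $Y$ is a projective scheme and $L$ is an ample line bundle on $Y$. Recall that the powers of $L$ generate the category $\Perf Y$ of perfect complexes.

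\begin{definition}\label{def:tilting}
A vector bundle $T$ on $Y$ is \emph{tilting} if it satisfies:
\begin{itemize}
\item Rigidity: $\Ext^i_Y(T,T)=0$ for all $i>0$.
\item Generation: $\thick T=\Perf Y$.
\end{itemize}
\end{definition}

In this case $\RHom(T,-)$ identifies the derived category of quasi-coherent sheaves with that of $\End T$-modules. It restricts to an equivalence $\Db(\coh Y)\simeq\Db(\md\End T)$ which matches the perfect complexes on the two sides \cite[Theorem 7.6]{HV}. Duals and external products of tilting bundles are tilting.

We denote by $\CC(T)$ the class of vector bundles $N$ such that $T\otimes N$ is acyclic. It is closed under extensions and contains $T^\vee$. If $N\otimes L$ is globally generated, we define a vector bundle $M_L(N)$ by the exact sequence
\begin{equation}\label{eq:M}
0\to M_L(N)\to H^0(Y,N\otimes L)\otimes\O_Y\to N\otimes L\to0.
\end{equation}

\begin{definition}\label{def:regular}
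A tilting bundle $T$ on $Y$ is \emph{$L$-regular} if
\begin{enumerate}
\item $T^\vee\otimes L$ is globally generated and acyclic, and
\item the bundles $\O_Y$, $T^\vee\otimes L$ and $M_L(T^\vee)$ lie in $\CC(T)$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:line}
On a point, $\O$ is $\O$-regular. On $\P^1$, the bundle $T=\O\oplus\O(1)$ is $\O(1)$-regular, since $M_{\O(1)}(T^\vee)=\O(-1)$.
\end{example}

We will verify regularity using the following criterion.

\begin{lemma}\label{lem:criterion}
Let $T$ be a globally generated acyclic tilting bundle, and let $K$ be the kernel of $H^0(T)\otimes\O_Y\to T$. Suppose that $T^\vee\otimes L$ is globally generated and acyclic, and that $K\otimes T^\vee\otimes L$ is acyclic. Then $T$ is $L$-regular.
\end{lemma}

\begin{proof}
Tensoring the sequence that defines $K$ with $T^\vee\otimes L$ shows that $T\otimes T^\vee\otimes L$ is acyclic and that
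\[H^0(T)\otimes H^0(T^\vee\otimes L)\to H^0(T\otimes T^\vee\otimes L)\]
is surjective. Now tensor \eqref{eq:M}, for $N=T^\vee$, with $T$. As $T$ is acyclic, $H^1(T\otimes M_L(T^\vee))$ is the cokernel of this same map, and $H^i(T\otimes M_L(T^\vee))=H^{i-1}(T\otimes T^\vee\otimes L)=0$ for $i\ge2$.
\end{proof}

The properties that Definition~\ref{def:regular} demands of $T^\vee$ pass to the whole class $\CC(T)$.

\begin{proposition}\label{prop:propagate}
Let $T$ be $L$-regular and $N\in\CC(T)$. Then $N\otimes L$ is globally generated and acyclic, and both $N\otimes L$ and $M_L(N)$ lie in $\CC(T)$.
\end{proposition}

\begin{proof}
The complex $\RHom(T^\vee,N)$ is a finitely generated $\End T^\vee$-module in degree zero. Since $T^\vee$ is tilting, a projective resolution of this module yields a resolution of $N$ by objects $Q_j\in\add T^\vee$. We break it into exact sequences of vector bundles
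\[0\to N_{j+1}\to Q_j\to N_j\to0,\qquad N_0=N.\]
Each $N_j\otimes L$ is a quotient of $Q_j\otimes L$, hence is globally generated. Let $W$ be $L$ or $T\otimes L$. All $Q_j\otimes W$ are acyclic, so for $i>0$ and $r\ge\dim Y$ we have
\[H^i(N_j\otimes W)=H^{i+r}(N_{j+r}\otimes W)=0.\]
Thus $N_j\otimes L$ is acyclic and lies in $\CC(T)$. In particular $H^1(N_{j+1}\otimes L)=0$, and the snake lemma gives exact sequences
\[0\to M_L(N_{j+1})\to M_L(Q_j)\to M_L(N_j)\to0.\]
Since $M_L(Q_j)\in\add M_L(T^\vee)\subseteq\CC(T)$, the same dimension shift shows that $T\otimes M_L(N)$ is acyclic.
\end{proof}

\begin{corollary}\label{cor:closure}
Let $T$ be $L$-regular.
\begin{enumerate}
\item $T$ is $L^m$-regular for all $m\ge1$.
\item For $j\ge1$ the bundle $L^j$ is acyclic and $H^0(L)\otimes H^0(L^j)\to H^0(L^{j+1})$ is surjective.
\item If $T'$ is an $L'$-regular tilting bundle on $Y'$, then $T\boxtimes T'$ is $L\boxtimes L'$-regular.
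\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:propagate}, $\CC(T)$ is stable under tensoring with $L$. For (1), apply the proposition to $N=T^\vee\otimes L^{m-1}$. For (2), apply it to $L^{j-1}$ and to $M_L(\O_Y)\otimes L^{j-1}$; the latter gives $H^1(M_L(\O_Y)\otimes L^j)=0$. For (3), note that $M_{L\boxtimes L'}(T^\vee\boxtimes T'^\vee)$ is an extension of $M_L(T^\vee)\boxtimes(T'^\vee\otimes L')$ by a sum of copies of $\O_Y\boxtimes M_{L'}(T'^\vee)$. All conditions now follow from the K\"unneth formula.
\end{proof}

\section{Tilting for the case with only one divisor}\label{sec:one}

\begin{assumption}\label{ass}
In this section $X$ is a projective scheme such that $\O_X$ is acyclic and $H^0(\O_X)=k$. We fix an ample effective Cartier divisor $\sigma\colon Y\hookrightarrow X$, put $L=\O_X(Y)|_Y$, and assume that $T$ is an $L$-regular tilting bundle on $Y$.
\end{assumption}

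For $N\in\CC(T)$ put $V_N=H^0(Y,N\otimes L)$. By Proposition~\ref{prop:propagate} we may define a sheaf $F_N$ on $X$ by the exact sequence
\begin{equation}\label{eq:F}
0\to F_N\to V_N\otimes\O_X\to\sigma_*(N\otimes L)\to0.
\end{equation}

\begin{lemma}\label{lem:F}
The sheaf $F_N$ is a vector bundle with $H^i(X,F_N)=0$ for all $i\ge0$. There are exact sequences
\begin{gather}
0\to N\to F_N|_Y\to M_L(N)\to0,\label{eq:res}\\
0\to V_N\otimes\O_X\to F_N(Y)\to\sigma_*(M_L(N)\otimes L)\to0,\label{eq:twist}\\
0\to V_N^*\otimes\O_X\to F_N^\vee\to\sigma_*N^\vee\to0.\label{eq:dual}
\end{gather}
\end{lemma}

\begin{proof}
As $Y$ is Cartier, $\sigma_*(N\otimes L)$ has local projective dimension at most one, so $F_N$ is locally free. The last two terms of \eqref{eq:F} are acyclic and the map between them is bijective on global sections. Hence $F_N$ has no cohomology.

Restricting \eqref{eq:F} to $Y$ gives \eqref{eq:res}, because $\mathcal{T}or_1^X(\sigma_*(N\otimes L),\O_Y)=\sigma_*N$. Next, $F_N$ contains $V_N\otimes\O_X(-Y)$ with quotient $\sigma_*M_L(N)$, and twisting by $\O_X(Y)$ gives \eqref{eq:twist}. Dualising \eqref{eq:F} gives \eqref{eq:dual}, because $\mathcal{E}xt^1_X(\sigma_*(N\otimes L),\O_X)=\sigma_*N^\vee$.
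\end{proof}

\begin{remark}
The chain $V_N\otimes\O_X(-Y)\to F_N\to V_N\otimes\O_X$ is an object of the grid category $(\coh X)[\eta^{1/2}]$ of \cite{LO}. In other words, it is a module over the Geigle-Lenzing order of weight $2$ along $Y$.
\end{remark}

We put $E:=(F_{T^\vee})^\vee$. By \eqref{eq:dual} it is glued from the two pieces $\O_X$ and $\sigma_*T$:
\begin{equation}\label{eq:E}
0\to V_{T^\vee}^*\otimes\O_X\to E\to\sigma_*T\to0.
\end{equation}

\begin{proposition}\label{prop:acyclic}
The bundle $E$ is acyclic, and for every $N\in\CC(T)$ so are $E\otimes F_N$ and $E\otimes\sigma_*(N\otimes L)$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:E}, since $\O_X$ and $T$ are acyclic.

By \eqref{eq:res} and Proposition~\ref{prop:propagate} we have $F_N|_Y\in\CC(T)$, so $\sigma_*T\otimes F_N$ is acyclic. As $F_N$ is acyclic, tensoring \eqref{eq:E} with $F_N$ gives the second claim.

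For the last claim write $M=M_L(T^\vee)$. Dualising \eqref{eq:res} and \eqref{eq:M} gives exact sequences
\[0\to M^\vee\to E|_Y\to T\to0,\qquad 0\to T\otimes L^{-1}\to V_{T^\vee}^*\otimes\O_Y\to M^\vee\to0.\]
Tensor both with $N\otimes L$. Since $T\otimes N$ and $N\otimes L$ are acyclic, the second shows that $M^\vee\otimes N\otimes L$ is acyclic. Since $T\otimes N\otimes L$ is acyclic, the first then shows that $E|_Y\otimes N\otimes L$ is acyclic.
\end{proof}

\begin{theorem}\label{thm:one}
Under Assumption~\ref{ass}, $\O_X\oplus E$ is a tilting bundle on $X$.
\end{theorem}

\begin{proof}
Rigidity: We need $\O_X$, $E$, $E^\vee=F_{T^\vee}$ and $E\otimes F_{T^\vee}$ to be acyclic. This holds by Assumption~\ref{ass}, Lemma~\ref{lem:F} and Proposition~\ref{prop:acyclic}.

Generation: By \eqref{eq:E} the category $\thick(\O_X\oplus E)$ contains $\sigma_*T$. As $\thick T=\Perf Y$, it contains $\sigma_*L^j$ for all $j\in\mathbb{Z}$. The sequences
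\[0\to\O_X((j-1)Y)\to\O_X(jY)\to\sigma_*L^j\to0\]
show that it contains all powers of the ample bundle $\O_X(Y)$. Hence it equals $\Perf X$.
\end{proof}

\section{Tilting in the general case}\label{sec:general}

We now pass from one divisor to a chain of divisors. For this we need to know that regularity is inherited.

\begin{proposition}\label{prop:inherit}
Under Assumption~\ref{ass}, the tilting bundle $T'=\O_X\oplus E$ is $\O_X(Y)$-regular.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:F} and Proposition~\ref{prop:acyclic}, the class $\CC(T')$ contains $\O_X$ and all $F_N$ with $N\in\CC(T)$. We have
\[T'^\vee(Y)=\O_X(Y)\oplus F_{T^\vee}(Y).\]
Each of the two summands $W$ fits into an exact sequence
\[0\to U\otimes\O_X\to W\to\sigma_*(N\otimes L)\to0\]
with $U$ a vector space and $N\in\CC(T)$. For the first summand $N=\O_Y$. For the second, $N=M_L(T^\vee)$ by \eqref{eq:twist}.

The outer terms are acyclic, and by Proposition~\ref{prop:acyclic} they remain so after tensoring with $E$. Therefore $W$ is acyclic and lies in $\CC(T')$. Moreover $0\to U\to H^0(W)\to V_N\to0$ is exact. By the snake lemma, $H^0(W)\otimes\O_X\to W$ is surjective with kernel $F_N$, and this kernel lies in $\CC(T')$. These are all the conditions of Definition~\ref{def:regular}.
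\end{proof}

\begin{theorem}\label{thm:ladder}
Let $X_0\subset X_1\subset\dots\subset X_n$ be projective schemes with ample line bundles $L_0,\dots,L_n$. Assume that for $i=1,\dots,n$:
\begin{itemize}
\item $\O_{X_i}$ is acyclic and $H^0(\O_{X_i})=k$;
\item $X_{i-1}$ is an effective Cartier divisor in $X_i$ with $\O_{X_i}(X_{i-1})\simeq L_i$;
\item $L_i|_{X_{i-1}}$ is a positive power of $L_{i-1}$.
\end{itemize}
If $X_0$ has an $L_0$-regular tilting bundle, then $X_n$ has an $L_n$-regular tilting bundle.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:closure}(1), Theorem~\ref{thm:one} and Proposition~\ref{prop:inherit} at each step.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $Y$ be a projective variety with an $L$-regular tilting bundle $T$. Then $R(Y,L)$ is generated in degree one, and $X=C(Y,L)$ together with its divisor $Y=\{t=0\}$ satisfies Assumption~\ref{ass}. Every iterated cone over $(Y,L)$ has a tilting bundle which is regular for $\O(1)$.
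\end{corollary}

\begin{proof}
The first claim is Corollary~\ref{cor:closure}(2). It follows that $\O_X(1)$ is an ample line bundle, that $t$ cuts out $Y$, and that $\O_X(1)|_Y=L$. As $X$ is integral, $H^0(\O_X)=k$. For $d\ge1$ consider
\[0\to\O_X(d-1)\to\O_X(d)\to\sigma_*L^d\to0.\]
The second map is surjective on global sections, and $L^d$ is acyclic. So $H^i(\O_X(d-1))\simeq H^i(\O_X(d))$ for all $i>0$, and Serre vanishing shows that $\O_X$ is acyclic. Thus Assumption~\ref{ass} holds, and $X$ has an $\O_X(1)$-regular tilting bundle by Proposition~\ref{prop:inherit}. The last claim follows by induction, using Corollary~\ref{cor:closure}(1).
\end{proof}

We can now prove the second case of Theorem~\ref{thm:intro}, and say what ``sufficiently ample'' means.

\begin{theorem}\label{thm:large}
Let $Y$ be a projective variety with a tilting bundle and let $H$ be very ample. There are a tilting bundle $T$ and an integer $m$ such that $T$ is $L$-regular whenever $L\otimes H^{-m}$ is nef. For all such $L$, the cone $C(Y,L)$ and all iterated cones over $(Y,L)$ have tilting bundles.
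\end{theorem}

\begin{proof}
Twisting the given tilting bundle by a power of $H$, we obtain a tilting bundle $T$ which is globally generated and acyclic. Let $K$ be as in Lemma~\ref{lem:criterion}. Fujita's theorem \cite{Fu} states that for each coherent sheaf $\mathcal{F}$ there is an $m$ such that $\mathcal{F}\otimes L$ is acyclic whenever $L\otimes H^{-m}$ is nef. Choose $m\geq1$ which works for $K\otimes T^\vee$ and for $T^\vee\otimes H^{-i}$ with $0\le i\le\dim Y$. Then $T^\vee\otimes L$ is acyclic. It is also $0$-regular with respect to $H$ in the sense of Castelnuovo and Mumford, hence globally generated. Now apply Lemma~\ref{lem:criterion} and Corollary~\ref{cor:cone}.
\end{proof}

\section{Singularity categories}\label{sec:sing}

For a noetherian scheme or ring, we write $\Dsg$ for the quotient of the bounded derived category of coherent sheaves, or of finitely generated modules, by the perfect complexes. In this section we identify $\Dsg(X)$ and determine the size of the algebra which realises it.

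\begin{proposition}\label{prop:gamma}
Under Assumption~\ref{ass}, put $\Gamma=\End_XE$. Then $\Dsg(X)\simeq\Dsg(\Gamma)$, and there is an exact sequence of vector spaces
\[0\to\End_YT\to\Gamma\to H^0(Y,M_L(T^\vee)\otimes T)\to0.\]
\end{proposition}

\begin{proof}
Let $\Lambda=\End_X(\O_X\oplus E)$. By Theorem~\ref{thm:one} we have $\Dsg(X)\simeq\Dsg(\Lambda)$. By Lemma~\ref{lem:F} we have $\Hom(E,\O_X)=0$, so the projective $\Lambda$-module $S$ corresponding to $\O_X$ is simple. The idempotent of $E$ defines an exact quotient functor $\md\Lambda\to\md\Gamma$ with kernel $\add S$. It induces an equivalence
\[\Db(\md\Lambda)/\thick S\simeq\Db(\md\Gamma)\]
sending $\Lambda$ to $\Gamma$. As $S$ is perfect, this gives $\Dsg(\Lambda)\simeq\Dsg(\Gamma)$.

Since $\RHom(E,\O_X)=0$, the sequence \eqref{eq:E} gives $\Gamma\simeq\Hom(E,\sigma_*T)=H^0(F_{T^\vee}|_Y\otimes T)$. Now use \eqref{eq:res} and $\Ext^1_Y(T,T)=0$.
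\end{proof}

\begin{theorem}\label{thm:sing}
Let $Y$ be a smooth projective variety with an $L$-regular tilting bundle, and let $E$ be the resulting bundle on $X=C(Y,L)$. Then $\Dsg(R(Y,L))\simeq\Dsg(\End_XE)$.
\end{theorem}

\begin{proof}
The variety $X$ is smooth along the smooth Cartier divisor $Y$, and $X\setminus Y=\Spec R(Y,L)$. By \cite[Proposition 1.14]{Or}, restriction to an open set containing the singular locus is an equivalence of singularity categories. Now apply Corollary~\ref{cor:cone} and Proposition~\ref{prop:gamma}.
\end{proof}

\section{Applications to cones over flag varieties}\label{sec:flag}

Let $G$ be a simply connected semisimple group, $B$ a Borel subgroup, $W$ the Weyl group with longest element $w_0$, and $P\supseteq B$ a (reduced) parabolic subgroup. Modules are finite dimensional. We show that $Y=G/P$ has a tilting bundle which is regular for every polarisation. Tilting bundles are classical in type $A$ and on quadrics in characteristic zero \cite{Kap}, and were given on Grassmannians in all characteristics in \cite{BLV}. Since we need precise control of the bundle, we carry out the construction in full. It applies Ringel's construction of tilting modules \cite{Ri} to van der Kallen's theory of $B$-modules, which Samokhin and van der Kallen used to build exceptional collections \cite{SvdK}.

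A $P$-module $N$ defines a vector bundle $\LL(N)$ on $Y$, and
\[\mathbf{R}\Gamma(Y,\LL(N))=\Rind_P^GN=\Rind_B^GN.\]
We also have $\Rind_B^PN=N$, so $\Ext_P=\Ext_B$ on $P$-modules \cite[II.4.6--4.7]{Ja}. We choose the signs so that each dominant weight $\mu$ defines an ample line bundle $\LL(\mu)$ on $Z_\mu=G/P_\mu$ for a unique parabolic subgroup $P_\mu\supseteq B$. Closed subsets always carry the reduced structure. For $B$-stable closed subsets $S'\subseteq S\subseteq Z_\mu$, where $S'$ may be empty, put
\[\sH(S,S',\mu):=H^0(S,\II_{S'}\otimes\LL(\mu)).\]
If $\lambda=w\mu$ with $w\in W$, and $X_\lambda=\overline{BwP_\mu}/P_\mu$ is the corresponding Schubert variety, we write
\[\sP(\lambda)=\sH(X_\lambda,\emptyset,\mu),\qquad\sQ(\lambda)=\sH(X_\lambda,\partial X_\lambda,\mu).\]
Let $\RR_P$ be the class of $P$-modules having a filtration with quotients $\sH(S,S',\mu)$, where $S$ and $S'$ are $P$-stable. It contains the trivial module.

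We use the following standard facts, see \cite[Chapters 2 and 3]{BK} and \cite[II.14]{Ja}. Intersections of $B$-stable closed subsets of $Z_\mu$ are reduced. The bundle $\LL(\mu)$ is acyclic on each such subset, and all restriction maps between their spaces of sections are surjective. For a Schubert variety $S\subseteq Z_\mu$, the natural map
\begin{equation}\label{eq:ind}
H^0(PS,\LL(\mu))\to\Rind_B^PH^0(S,\LL(\mu))
\end{equation}
is an isomorphism. We also need two results of van der Kallen, which are part of his two highest weight structures on $B$-modules.

\begin{theorem}[{\cite{vdK1,vdK2}, see also \cite{SvdK}}]\label{thm:vdk}\leavevmode
\begin{enumerate}
\item There is a strict partial order $\prec$ on the weights, in which every weight has finitely many predecessors, such that $\Ext^1_B(\sP(\lambda),\sP(\nu))\ne0$ implies $\nu\prec\lambda$.
\item If $N$ is a $B$-module with $H^1(B,\sP(\lambda)\otimes N)=0$ for all $\lambda$, then $N$ has a filtration with quotients of the form $\sQ(\nu)$.
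\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:ind}
We have $\Rind_B^P\sH(S,S',\mu)=\sH(PS,PS',\mu)$. Hence $\Rind_B^P$ maps $\RR_B$ to $\RR_P$, and a $P$-module which lies in $\RR_B$ lies in $\RR_P$.
\end{lemma}

\begin{proof}
Each $P$-orbit in $Z_\mu$ contains a unique $B$-orbit which is closed in it, and a $B$-stable closed set meets the former if and only if it contains the latter. Therefore $P(S_1\cap S_2)=PS_1\cap PS_2$ for $B$-stable closed sets $S_1,S_2$. The Mayer--Vietoris sequences for $S_1\cup S_2$ and $PS_1\cup PS_2$ now show, by induction on the number of $B$-orbits, that \eqref{eq:ind} is an isomorphism for every $B$-stable closed set. Apply this to the exact sequence
\[0\to\sH(S,S',\mu)\to H^0(S,\LL(\mu))\to H^0(S',\LL(\mu))\to0.\qedhere\]
\end{proof}

The next result is the source of regularity.

\begin{proposition}\label{prop:triple}
Let $N_1,N_2\in\RR_P$ and let $L$ be an ample line bundle on $Y=G/P$. Then $\LL(N_1\otimes N_2)\otimes L$ is acyclic and $\LL(N_1)\otimes L$ is globally generated.
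\end{proposition}

\begin{proof}
Acyclicity is preserved by extensions, and so is the property of being both acyclic and globally generated. We may therefore assume that $N_i=\sH(S_i,S_i',\mu_i)$ with $S_i$ and $S_i'$ both $P$-stable. By semicontinuity \cite[Section 1.6]{BK}, it suffices to prove the two vanishing statements below when $k$ has positive characteristic.

For $u,v,w\in W$, let $X(u,v,w)\subseteq(G/B)^3$ be the set of $(g_1B,g_2B,g_3B)$ with
\[g_1\in\overline{BuB},\qquad g_1^{-1}g_2\in\overline{BvB},\qquad g_2^{-1}g_3\in\overline{BwB}.\]
Concatenate three reduced words for $w_0$. The associated Bott--Samelson variety is Frobenius split, compatibly with the subvarieties defined by subwords \cite[Theorem 2.2.3]{BK}. It maps birationally onto $(G/B)^3$, and every $X(u,v,w)$ is the image of one of these subvarieties. By \cite[Lemma 1.1.8]{BK}, any product $\Pi$ of three flag varieties of $G$ (points being allowed) is therefore split compatibly with the images of all $X(u,v,w)$, and so with their unions. If $\Sigma'\subseteq\Sigma$ are two such unions and $A$ is ample on $\Pi$, then \cite[Theorem 1.2.8]{BK} gives
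\begin{equation}\label{eq:split}
H^i(\Sigma,\II_{\Sigma'}\otimes A)=0\qquad\text{for all }i>0.
\end{equation}

Take $\Pi=Z_{\mu_1}\times Y\times Z_{\mu_2}$ and $A=\LL(\mu_1)\boxtimes L\boxtimes\LL(\mu_2)$, and put
\[\Sigma=G\times^P(S_1\times S_2),\qquad\Sigma'=G\times^P\bigl((S_1'\times S_2)\cup(S_1\times S_2')\bigr).\]
The components of $S_i$ and $S_i'$ are $P$-stable Schubert varieties. So $\Sigma$ and $\Sigma'$ are unions of images of varieties $X(w_0,v^{-1},w)$. The projection $\Sigma\to Y$ is locally trivial, and on its fibre $\II_{\Sigma'}$ is $\II_{S_1'}\boxtimes\II_{S_2'}$. By the K\"unneth formula, the derived direct image of $\II_{\Sigma'}\otimes A$ on $Y$ is $\LL(N_1\otimes N_2)\otimes L$. This bundle is therefore acyclic by \eqref{eq:split}.

Next let $y=eP\in Y$. Take $\Pi=Y\times Z_{\mu_1}\times\mathrm{pt}$ and $A=L\boxtimes\LL(\mu_1)$, and put
\[\Sigma=G\times^PS_1,\qquad\Sigma'=(G\times^PS_1')\cup(\{y\}\times S_1).\]
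These are unions of images of varieties $X(w_0,v,e)$ and $X(e,v,e)$. The derived direct image of $\II_{\Sigma'}\otimes A$ on $Y$ is $\II_y\otimes\LL(N_1)\otimes L$, which is therefore acyclic. So $\LL(N_1)\otimes L$ is generated by its sections at $y$, and by homogeneity everywhere.
\end{proof}

We deduce a known vanishing theorem (compare \cite{vdK2,SvdK}), in the form that we need.

\begin{corollary}\label{cor:PQ}
For every weight $\lambda$ and every $N\in\RR_B$, the complex $\Rind_B^G(\sP(\lambda)\otimes N)$ is concentrated in degree zero.
\end{corollary}

\begin{proof}
For a simple reflection $s$ with minimal parabolic subgroup $P_s$, let $D_s$ be $\Rind_B^{P_s}$ followed by restriction to $B$. By the tensor identity,
\[\Rind_B^G(D_sN'\otimes N)\simeq\Rind_{P_s}^G(\Rind_B^{P_s}N'\otimes\Rind_B^{P_s}N)\simeq\Rind_B^G(N'\otimes D_sN).\]
By \eqref{eq:ind} we have $\sP(\lambda)=D_{s_1}\cdots D_{s_l}k_\mu$ for some $s_1,\dots,s_l$, where $k_\mu$ is the character given by the dominant weight $\mu\in W\lambda$. By Lemma~\ref{lem:ind}, the module $N''=\Rind_B^{P_\mu}D_{s_l}\cdots D_{s_1}N$ lies in $\RR_{P_\mu}$. Hence
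\[\Rind_B^G(\sP(\lambda)\otimes N)\simeq\mathbf{R}\Gamma(Z_\mu,\LL(N'')\otimes\LL(\mu)),\]
and we may apply Proposition~\ref{prop:triple} on $Z_\mu$.
\end{proof}

Let $\Omega$ be the set of weights $\lambda$ for which $X_\lambda$ is $P$-stable. For such $\lambda$, $\sP(\lambda)$ is a $P$-module.

\begin{lemma}\label{lem:ringel}
For each $\lambda\in\Omega$ there is a surjection of $P$-modules $\sE(\lambda)\to\sP(\lambda)$ such that
\begin{enumerate}
\item its kernel has a filtration with quotients $\sP(\nu)$, where $\nu\in\Omega$ and $\nu\prec\lambda$;
\item $\sE(\lambda)^*\in\RR_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the predecessors of $\lambda$ in $\Omega$ as $\nu_1,\dots,\nu_r$, in such a way that $\nu_j\prec\nu_i$ implies $j>i$. Starting from $\sE_0=\sP(\lambda)$, form the universal extensions
\[0\to\Ext^1_P(\sE_{i-1},\sP(\nu_i))^*\otimes\sP(\nu_i)\to\sE_i\to\sE_{i-1}\to0,\]
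and put $\sE(\lambda)=\sE_r$. The $\Ext$ groups here are finite dimensional \cite[II.4.10]{Ja}, and (1) holds by construction.

By Theorem~\ref{thm:vdk}(1) we have $\Ext^1_P(\sP(\nu_i),\sP(\nu_j))=0$ for $j\le i$. It follows by induction that $\Ext^1_P(\sE_i,\sP(\nu_j))=0$ for $j\le i$. If $\nu\in\Omega$ does not precede $\lambda$, then $\Ext^1_P(-,\sP(\nu))$ vanishes on all the quotients in the filtration of $\sE(\lambda)$. So $\Ext^1_P(\sE(\lambda),\sP(\nu))=0$ for every $\nu\in\Omega$.

Now let $\nu$ be an arbitrary weight. By \eqref{eq:ind} we have $\Rind_B^P\sP(\nu)=\sP(\nu')$ for some $\nu'\in\Omega$. Hence
\[H^1(B,\sP(\nu)\otimes\sE(\lambda)^*)=\Ext^1_B(\sE(\lambda),\sP(\nu))=\Ext^1_P(\sE(\lambda),\sP(\nu'))=0.\]
Theorem~\ref{thm:vdk}(2) gives $\sE(\lambda)^*\in\RR_B$, and Lemma~\ref{lem:ind} gives (2).
\end{proof}

\begin{theorem}\label{thm:flag}
The flag variety $Y=G/P$ has a tilting bundle $T$ which is $L$-regular for every ample line bundle $L$. Hence, for every such $L$, the cone $C(Y,L)$ and all iterated cones over $(Y,L)$ have tilting bundles.
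\end{theorem}

\begin{proof}
Generation: By Lemma~\ref{lem:ringel}(1) and induction along $\prec$, each $\LL(\sP(\lambda))$ with $\lambda\in\Omega$ lies in the thick subcategory generated by finitely many $\LL(\sE(\nu))$. Choose a dominant weight $\mu$ with $P_\mu=P$. For $j\ge0$ we have $j\mu\in\Omega$ and $\LL(\sP(j\mu))=\LL(\mu)^j$. As $\LL(\mu)$ is ample and globally generated, the Koszul complex of its sections shows that finitely many of these powers generate $\Perf Y$. So there is a finite direct sum $\sE$ of modules $\sE(\nu)$ such that $T=\LL(\sE)$ generates $\Perf Y$.

Rigidity: The module $\sE$ is filtered by modules $\sP(\lambda)$, and $\sE^*\in\RR_P$. So $T\otimes T^\vee$ is acyclic by Corollary~\ref{cor:PQ}.

Regularity: Let $\lambda\in\Omega$, and let $\mu$ now be the dominant weight in $W\lambda$. By \eqref{eq:ind} for the group $G$, the bundle $\LL(\sP(\lambda))$ is acyclic with space of sections $H^0(Z_\mu,\LL(\mu))$. Its evaluation map at $eP$ is restriction to $X_\lambda$, which is surjective with kernel $\sH(Z_\mu,X_\lambda,\mu)\in\RR_P$. By the snake lemma, $T$ is therefore acyclic and globally generated, and the kernel of $H^0(T)\otimes\O_Y\to T$ is $K=\LL(N)$ with $N\in\RR_P$. Apply Proposition~\ref{prop:triple} to the pairs $(\sE^*,k)$ and $(\sE^*,N)$. It shows that $T^\vee\otimes L$ is acyclic and globally generated, and that $K\otimes T^\vee\otimes L$ is acyclic. Thus $T$ is $L$-regular by Lemma~\ref{lem:criterion}.

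The statement on cones follows from Corollary~\ref{cor:cone}.
\end{proof}

Together with Theorems~\ref{thm:large} and \ref{thm:sing}, this proves Theorem~\ref{thm:intro}.

\section{Examples}\label{sec:examples}

\subsection{Rational normal cones}
Let $Y=\P^1$, $L=\O(m)$ and $T=\O\oplus\O(1)$, so that $X=\P(1,1,m)$. Then $E=E_0\oplus E_1$ has summands of ranks $m+1$ and $m$. We have $M_L(\O)=\O(-1)^m$ and $M_L(\O(-1))=\O(-1)^{m-1}$, so the computation in Proposition~\ref{prop:gamma} gives
\[\bigl(\dim\Hom(E_i,E_j)\bigr)_{i,j}=\begin{bmatrix}1&m+2\\0&m\end{bmatrix}.\]
Thus the singularity is carried by the $m$-dimensional algebra $\End E_1$, in agreement with \cite{Ka1,KK}. The example in the introduction follows from Example~\ref{ex:line} and Corollary~\ref{cor:closure}.

\subsection{Weighted projective spaces}
Let $a_0,\dots,a_n$ be positive integers such that each divides the next. Put $X_i=\P(a_0,\dots,a_i)$, regarded as a variety and not as a stack, and $L_i=\O(a_i)$. Then $L_i$ is an ample line bundle, and the last coordinate is a section of it which cuts out $X_{i-1}$. As $X_0$ is a point, Theorem~\ref{thm:ladder} shows that \emph{$\P(a_0,\dots,a_n)$ has a tilting bundle}. This extends the case $\P(1^d,m)$ of \cite{KP} to spaces with non-isolated singularities. By Corollary~\ref{cor:closure}(3), products and cones may also be alternated in any order.

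\subsection{Highest weight orbits}
In characteristic zero, $\Spec R(G/P_\mu,\LL(\mu))$ is the closure of the orbit of a highest weight vector in an irreducible representation. By Theorems~\ref{thm:sing} and \ref{thm:flag}, the singularity category of every such orbit closure is that of a finite dimensional algebra. This covers the Pl\"ucker cones over all Grassmannians, the cones of pure spinors, all Segre--Veronese cones, and the closure of the minimal nilpotent orbit in every simple Lie algebra.

\subsection{Rational surfaces}
Every smooth projective rational surface has a tilting bundle \cite{HP}. By Theorems~\ref{thm:large} and \ref{thm:sing}, all sufficiently ample cones over it have tilting bundles, and their singularity categories come from finite dimensional algebras. No assumption on the anticanonical class is involved.

\subsection{Varieties without tilting bundles}
Let $k$ have characteristic zero. The following obstruction comes from the familiar fact that rigid bundles deform.

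\begin{proposition}\label{prop:obstruction}
Let $\mathcal{X}$ be flat and projective over $k[[t]]$, with smooth geometric generic fibre $X_\eta$. If the special fibre $X_0$ has a tilting bundle, then $H^q(X_\eta,\Omega^p)=0$ for $p\ne q$.
\end{proposition}

\begin{proof}
Let $T_0$ be tilting on $X_0$. Since $\Ext^2(T_0,T_0)=0$, it lifts to all infinitesimal neighbourhoods of $X_0$, and so to a vector bundle $T$ on $\mathcal{X}$ by Grothendieck's existence theorem. By cohomology and base change, $\RHom(T,T)$ is a free $k[[t]]$-module $\Lambda$ in degree zero.

For each $j$, the mapping cone of $\RHom(T,\O(j))\otimes^{\mathbf{L}}_\Lambda T\to\O(j)$ is bounded above with coherent cohomology. Its derived restriction to $X_0$ vanishes because $T_0$ is tilting. So it is zero, by Nakayama's lemma and properness. Hence $T$ restricts to a tilting bundle on $X_\eta$. A smooth projective variety with a tilting bundle in characteristic zero has $H^q(\Omega^p)=0$ for $p\neq q$ \cite{BH}.
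\end{proof}

\begin{example}\label{ex:cubic}
Let $Y=\{f=0\}\subset\P^3$ be a smooth cubic surface. Its anticanonical cone is the special fibre of the family $f+tx_4^3=0$ in $\P^4$, whose generic fibre is a smooth cubic threefold with $h^{2,1}=5$. So this cone has no tilting bundle, although $Y$ has one. The ampleness hypothesis in Theorem~\ref{thm:large} therefore cannot be removed.
\end{example}

\begin{example}
The Schubert divisor in $\Gr(3,10)$ is a hyperplane section, and a general hyperplane section has $h^{9,11}=1$ \cite{DV}. Applying Proposition~\ref{prop:obstruction} to a pencil joining the two, we see that this Schubert variety has no tilting bundle. Thus regular tilting bundles ascend from ample divisors but do not descend to them, and Theorem~\ref{thm:flag} does not extend from cones to Schubert varieties.
\end{example}

\end{document}
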